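\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{Unirationality of sparse and diagonal complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^n$ be a smooth complete intersection of $c$ hypersurfaces of degree at most $d$, over an algebraically closed field of characteristic zero. We prove that $X$ is unirational if its equations are diagonal and $n+1\geq 4(c+1)^{d+1}$, or if they involve at most $(n+1)^2/(16d^2(c+1)^{2d+1})$ monomials of arbitrary shape. For these varieties this replaces the doubly exponential bounds of R. Beheshti, E. Riedl and R. Cheng with singly exponential ones. We also treat hypersurfaces of small Waring rank and sparse hypersurfaces over non-closed fields, and we show that the Prouhet--Tarry--Escott variety of degree $d$ and size at least $2^{d+2}$ is unirational over $\QQ$.
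\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A variety $X$ over a field $k$ is called unirational if some projective space maps dominantly to $X$ by a rational map defined over $k$. In other words, the equations of $X$ have a parametric solution whose values are Zariski dense among all solutions.

U. Morin discovered that a general hypersurface of degree $d$ in $\PP^n$ becomes unirational once $n$ is large in terms of $d$ \cite{Mor42}, and A. Predonzan did the same for complete intersections \cite{Pre49}. Modern accounts and effective estimates were given by K. Paranjape, V. Srinivas \cite{PS92} and L. Ramero \cite{Ram90}. Later J. Harris, B. Mazur and R. Pandharipande showed that, for hypersurfaces, generality can be replaced by smoothness \cite{HMP98}.

The bounds on $n$ in these theorems are very large. R. Beheshti and E. Riedl proved that every smooth hypersurface in characteristic zero is unirational for $n\geq 2^{d!}$ \cite{BR21}. R. Cheng proved that a general one, of degree $d\geq 6$, is unirational for $n\geq 2^{(d-1)2^{d-5}}$ \cite{Che25a}. On the arithmetic side, B. J. Birch's theorem on rational points of smooth hypersurfaces only needs more than $(d-1)2^d$ variables \cite{Bir62}. The gap between the two ranges is discussed in \cite{Che25a}.

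We obtain singly exponential bounds for every smooth complete intersection whose equations are sparse or diagonal. The following statement collects Theorems \ref{sparsehyp}, \ref{sparseci}, \ref{diag} and Proposition \ref{waring} in the case of an algebraically closed field.

\begin{thm}\label{A}
Let $k$ be algebraically closed of characteristic zero, and let $X=\{f_1=\dots=f_c=0\}\subset\PP^n$ be a smooth complete intersection of positive dimension. Suppose that the $f_l$ have degree at least two. Let $d$ be their largest degree and $t$ the total number of monomials occurring in them. Assume that one of the following holds:
\begin{itemize}
\item[(i)] $c=1$ and $t\leq \dfrac{(n+1)^2}{2^{d+3}d^2}$;
\item[(ii)] $t\leq \dfrac{(n+1)^2}{16\,d^2(c+1)^{2d+1}}$;
\item[(iii)] the $f_l$ are diagonal and $n+1\geq 4(c+1)^{d+1}$;
\item[(iv)] $c=1$ and $f_1$ is a sum of at most $(1+2^{-d-2})(n+1)-2$ powers of linear forms.
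\end{itemize}
Then $X$ is unirational.
\end{thm}

The construction works over non-closed fields as well. Its most classical application concerns the Prouhet--Tarry--Escott system, also known as Vinogradov's system, for which we refer to \cite{BI94}.

\begin{thm}\label{B}
If $d\geq 2$ and $s\geq 2^{d+2}$, then the variety
$$
P_{d,s}=\{x_1^j+\dots+x_s^j=y_1^j+\dots+y_s^j \text{ for } j=1,\dots,d\}\subset\PP^{2s-1}
$$
is unirational over $\QQ$.
\end{thm}

Both theorems follow from one criterion, Theorem \ref{main}. It asks for $4(c+1)^d$ points of $X$ with independent conormal spaces, such that the mixed second derivatives of the equations along any two of them vanish identically. Theorem \ref{A} does not cover the general hypersurface, and we do not answer the following questions.

\begin{Question}
Let $k$ be algebraically closed of characteristic zero.
\begin{itemize}
\item[(i)] Is there a constant $C$ such that a general hypersurface of degree $d$ in $\PP^n$ is unirational for $n\geq C^d$?
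\item[(ii)] Can the bound in Theorem \ref{A}(iii) be made polynomial in $c$ and $d$?
\end{itemize}
\end{Question}

\begin{Remark}
Theorem \ref{A} makes no generality assumption on the coefficients. In (i) and (ii) there is no restriction on the shape of the monomials, and the equations need not split as sums of forms in disjoint sets of variables. If $t$ is at most a constant times $n$, then (i) applies once $n$ exceeds a constant times $d^22^d$, to be compared with $2^{d!}$ in \cite{BR21}. Equations of special shape have been exploited before in positive characteristic, by means of the Frobenius morphism \cite{Shi74}, \cite{Che25b}.
\end{Remark}

The elementary step of the proof is classical. Suppose that a line satisfies all the equations of a system but one, and that the last equation is of degree one on its affine part. Then the line contains a rational solution. This is the construction by penultimate tangents which is iterated in \cite{Che25a}, and, as in \cite{Mor42}, our lines meet a fixed linear subspace of $X$. Each step requires new equations, namely derivatives of the old ones, and their proliferation is what causes the doubly exponential growth.

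We control this growth by taking the directions of the lines in a Reed--Solomon code. It is well known in coding theory that coordinatewise products of such codes have small dimension, see for instance \cite{MZ15}. In our setting this forces most of the derivatives to coincide. The evaluation points of the code are then allowed to move, and a deformation to the normal cone of the linear subspace shows that the resulting family dominates $X$.

\subsection*{Conventions and organization of the paper}
The field $k$ has characteristic zero, and $\overline{k}$ is an algebraic closure. We set $V=k^{n+1}$ and regard it also as an affine space. Smoothness, irreducibility, non-emptiness and surjectivity are understood over $\overline{k}$, while unirationality is understood over $k$.

In Section \ref{sec2} we define split frames and the auxiliary equations attached to them. In Section \ref{sec3} we prove the unirationality criterion. In Section \ref{sec4} we construct split frames and deduce Theorems \ref{A} and \ref{B}.

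\section{Split frames and their equations}\label{sec2}

Let $f_1,\dots,f_c$ be forms on $V$ of degrees $d_1,\dots,d_c$, with $2\leq d_l\leq d$. Given vectors $w_1,\dots,w_M\in V$, we write $\partial_b$ for the derivative in the direction $w_b$ and we set
$$
\delta_{l,b}=\partial_b^{\,d_l-1}f_l.
$$
This linear form is $(d_l-1)!$ times the differential of $f_l$ at $w_b$.

\begin{Definition}\label{frame}
The vectors $w_1,\dots,w_M\in V$ form a \emph{split frame} of length $M$ for $f_1,\dots,f_c$ if
\begin{itemize}
\item[(a)] $f_l(w_b)=0$ for all $l$ and $b$;
\item[(b)] $\partial_b\partial_{b'}f_l$ is the zero polynomial for all $l$ and all $b\neq b'$;
\item[(c)] the $cM$ linear forms $\delta_{l,b}$ are linearly independent.
\end{itemize}
\end{Definition}

Condition (a) says that $\partial_b^{d_l}f_l=0$. Hence, under (a) and (b), Taylor's formula reads
\begin{equation}\label{taylor}
f_l\Big(x+\sum_{b}z_bw_b\Big)=f_l(x)+\sum_{b=1}^M\sum_{r=1}^{d_l-1}\frac{z_b^r}{r!}\,\partial_b^rf_l(x).
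\end{equation}

\begin{Lemma}\label{auto}
Let $f$ be a form of degree $d\geq 2$ defining a smooth hypersurface. Linearly independent vectors $w_1,\dots,w_M$ which satisfy {\rm(a)} and {\rm(b)} form a split frame for $f$.
\end{Lemma}
\begin{proof}
Suppose that $\sum_b\lambda_b\delta_{1,b}=0$, and choose $z_b\in\overline{k}$ with $z_b^{d-1}=\lambda_b$. The right hand side of (\ref{taylor}) then has neither a constant nor a linear term in $x$. So $f$ and its differential vanish at $\sum_b z_bw_b$. By smoothness this vector is zero, and therefore all the $\lambda_b$ are zero.
\end{proof}

From now until the end of Section \ref{sec3} we fix a split frame of length
$$M\geq 4(c+1)^d.$$
Let $B\subset\Aff^M$ be the open set of points $\theta=(\theta_1,\dots,\theta_M)$ with pairwise distinct coordinates. For an integer $a\geq 0$ set
$$
v_a(\theta)=\sum_{b}\theta_b^aw_b,\qquad D_a=\sum_b\theta_b^a\partial_b,
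$$
so that $D_a$ is the derivative in the direction $v_a(\theta)$. Define regular functions on $B\times V$ by
$$
F_{l,0,0}=f_l,\qquad F_{l,j,m}=\sum_{b}\theta_b^m\,\partial_b^jf_l\quad\text{for } j\geq 1,\ m\geq 0.
$$
By (a) we have $F_{l,j,m}=0$ for $j\geq d_l$. By (b) we have $D_aF_{l,j,m}=F_{l,j+1,m+a}$, also when $(j,m)=(0,0)$. Therefore
\begin{equation}\label{shift}
F_{l,j,m}(\theta,x+\tau v_a(\theta))=\sum_{r\geq 0}\frac{\tau^r}{r!}\,F_{l,j+r,m+ra}(\theta,x).
\end{equation}

Next we choose which of these functions will be required to vanish. For $1\leq l\leq c$ and $j\geq 0$ set
$$
N_j=\frac{(c+1)^{j+1}-1}{c},\qquad L_{l,0}=1,\qquad L_{l,j+1}=(l+1)N_j+1.
$$
Since $N_0=1$ and $N_{j+1}=(c+1)N_j+1$, we have $L_{l,j}\leq N_j$.

\begin{Lemma}\label{count}
The following inequalities hold:
\begin{itemize}
\item[(i)] $L_{l,i+r}>(r+1)N_i$ for all $l$, all $i\geq 0$ and all $r\geq 1$;
\item[(ii)] $\displaystyle c\sum_{j=1}^{d-1}(N_j-1)+1+\sum_{j=1}^{d-1}(N_j+1)\leq M$.
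\end{itemize}
\end{Lemma}
\begin{proof}
For (i), we have $L_{l,i+r}>2N_{i+r-1}\geq 2^rN_i\geq (r+1)N_i$. The left hand side of (ii) is at most
$$
(c+1)\sum_{j=0}^{d-1}N_j<\frac{(c+1)^{d+2}}{c^2}\leq 4(c+1)^d\leq M.
$$
\end{proof}

We will treat two zero loci at the same time:
$$
X=\{f_1=\dots=f_c=0\},\qquad X'=\{D_0^jf_l=0 \text{ for } 1\leq l\leq c,\ 0\leq j<d_l\}.
$$
Both lie in $\PP^n$, since $D_0^jf_l=F_{l,j,0}$ does not depend on $\theta$. The second one will be needed only for Theorem \ref{B}. Let $Y$ be either $X$ or $X'$, and let $\widehat{Y}\subset V$ be the affine cone over $Y$. Set
$$
E_+=\{(l,j,m)\ |\ 1\leq l\leq c,\ 1\leq j<d_l,\ 1\leq m<L_{l,j}\}.
$$
Let $E_0$ consist of the triples $(l,0,0)$ if $Y=X$, and of the triples $(l,j,0)$ with $0\leq j<d_l$ if $Y=X'$. Put $E=E_0\cup E_+$ and
\begin{align*}
Z&=\{F_e=0\text{ for all } e\in E\}=\{(\theta,x)\in B\times\widehat{Y}\ |\ F_e(\theta,x)=0 \text{ for all } e\in E_+\},\\
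\Omega&=\{F_{l,j,L_{l,j}}\neq 0\text{ for } 1\leq l\leq c,\ 1\leq j<d_l\}\subset B\times V.
\end{align*}

\section{A unirationality criterion}\label{sec3}

We first show that $Z\cap\Omega$ is non-empty and has large image in $\widehat{Y}$. We then parametrize it.

\begin{Proposition}\label{dom}
The image of the projection $Z\cap\Omega\rightarrow\widehat{Y}$ contains a non-empty open subset of $\widehat{Y}$.
\end{Proposition}
\begin{proof}
We may assume that $k=\overline{k}$. Let $p$ be the cardinality of $E_+$. It suffices to find a point of $Z\cap\Omega$ at which the matrix
$$
\big(\partial F_e/\partial\theta_b\big)_{e\in E_+,\ 1\leq b\leq M}
$$
has rank $p$. Indeed, by the Jacobian criterion the projection $Z\rightarrow\widehat{Y}$ is smooth, hence open, in a neighborhood of such a point.

By condition (c) there is a linear map $y\mapsto u(y)$ from $\Aff^{cM}$ to $V$ such that $\delta_{l,b}(u(y))=y_{l,b}$ for all $l$ and $b$. Set
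$$
G_{l,j,m}(\varepsilon,\theta,z,y)=\varepsilon^{-1}F_{l,j,m}\Big(\theta,\ \varepsilon u(y)+\sum_bz_bw_b\Big).
$$
The form $\partial_b^rf_l$ has degree $d_l-r$. So (\ref{taylor}) and its derivatives with respect to the $z_b$ show that $G_{l,j,m}$ is a polynomial, and that for $j<d_l$
\begin{equation}\label{limit}
G_{l,j,m}(0,\theta,z,y)=\frac{1}{(d_l-1-j)!}\sum_{b=1}^My_{l,b}\,\theta_b^m\,z_b^{\,d_l-1-j}.
\end{equation}

We construct a suitable point with $\varepsilon=0$. We will use twice the fact that distinct monomials, evaluated at as many general points, give an invertible matrix.

First, at $\varepsilon=0$ the $b$-th column of $(\partial G_e/\partial\theta_b)_{e\in E_+}$ has entries
$$
\frac{m}{(d_l-1-j)!}\,y_{l,b}\,\theta_b^{m-1}z_b^{\,d_l-1-j},\qquad (l,j,m)\in E_+.
$$
Since $m\geq 1$, these are non-zero multiples of $p$ distinct monomials in $\theta_b,z_b,y_{1,b},\dots,y_{c,b}$. We have $p\leq c\sum_{j=1}^{d-1}(N_j-1)\leq M$. Let $\Delta$ be the minor formed by the columns $b=1,\dots,p$. At $\varepsilon=0$ it is a non-zero polynomial, and it involves only variables with $b\leq p$.

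Second, fix $l$ and consider the pairs $(j,m)$ with $(j,m)=(0,0)$, or with $1\leq j<d_l$ and $0\leq m\leq L_{l,j}$. By Lemma \ref{count}(ii) there are at most $M-p$ of them. The corresponding monomials $\theta^mz^{d_l-1-j}$ are distinct. Hence, for general $\theta$ and $z$, the corresponding functions (\ref{limit}) define a surjective affine map in the variables $y_{l,p+1},\dots,y_{l,M}$.

Now choose $\theta\in B$, $z$, and the $y_{l,b}$ with $b\leq p$ in general position. Then solve for the $y_{l,b}$ with $b>p$ so that, at $\varepsilon=0$, for all $l$ and $1\leq j<d_l$,
$$
G_{l,0,0}=0,\qquad G_{l,j,m}=0\ \text{ for }0\leq m<L_{l,j},\qquad G_{l,j,L_{l,j}}=1.
$$
We obtain a point $\xi$ of the scheme
$$
\mathcal{Z}=\{G_e=0\text{ for all } e\in E\}\subset\Aff^1_{\varepsilon}\times B\times\Aff^M_z\times\Aff^{cM}_y
$$
at which $\Delta$ and all the $G_{l,j,L_{l,j}}$ are non-zero.

By the surjectivity just used, the differentials of the $G_e$ with respect to $y$ are independent at $\xi$. So $\mathcal{Z}\rightarrow\Aff^1_\varepsilon$ is smooth at $\xi$. It follows that $\mathcal{Z}$ has a point $(\varepsilon,\theta,z,y)$ with $\varepsilon\neq 0$ at which $\Delta$ and the $G_{l,j,L_{l,j}}$ are still non-zero. Then $(\theta,\varepsilon u(y)+\sum_bz_bw_b)$ is a point of $Z\cap\Omega$ with the required property.
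\end{proof}

Call $(l,j,m)\in E$ \emph{linear} if $j=d_l-1$. To each of the other elements $e=(l,j,m)$ of $E$ attach the exponent
$$
a(e)=L_{l,j+1}-m=(l+1)N_j+1-m.
$$
Since $0\leq m<N_j$, we have $1\leq a(e)\leq N_{j+1}$, and distinct elements with the same $j$ have distinct exponents. Order the non-linear elements as $e_1,\dots,e_h$, first by decreasing $j$ and then, for equal $j$, by decreasing exponent. Define closed subsets of $B\times V$, with their reduced structure, by
$$
Z_0=\{F_e=0\text{ for all linear }e\in E\},\qquad Z_\nu=Z_{\nu-1}\cap\{F_{e_\nu}=0\}.
$$
Thus $Z_h=Z$ as sets.

\begin{Lemma}\label{line}
Let $e_\nu=(l,j,m)$ and $a=a(e_\nu)$. For every point $(\theta,x)$ of $Z_{\nu-1}$ and every $\tau$, the point $(\theta,x+\tau v_a(\theta))$ lies in $Z_{\nu-1}$, and
$$
F_{e_\nu}(\theta,x+\tau v_a(\theta))=F_{e_\nu}(\theta,x)+\tau\,F_{l,j+1,L_{l,j+1}}(\theta,x).
$$
\end{Lemma}
\begin{proof}
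On $Z_{\nu-1}$ we have
\begin{equation}\label{window}
F_{l',i,\mu}=0\quad\text{for all } l',\ \text{ all } i\geq j+1\ \text{ and all } 1\leq\mu<L_{l',i}.
\end{equation}
Indeed, this function is identically zero if $i\geq d_{l'}$. Its index is linear if $i=d_{l'}-1$, and precedes $e_\nu$ otherwise.

Let $e'=(l',i,m')\in E$ be linear or one of $e_1,\dots,e_\nu$. By (\ref{shift}) we must examine the functions $F_{l',i+r,m'+ra}$ with $r\geq 1$. Their last index is positive.

If $e'$ is linear they are all identically zero. Assume that $e'$ is not linear, so that $i\geq j$.

If $i\geq j+1$, then $m'<N_i$ and $a\leq N_{j+1}\leq N_i$. By Lemma \ref{count}(i) we get $m'+ra<(r+1)N_i<L_{l',i+r}$, and (\ref{window}) applies.

If $i=j$, then $a\leq a(e')$, that is $m'+a\leq L_{l',j+1}$, with equality only for $e'=e_\nu$. So the term with $r=1$ vanishes by (\ref{window}) when $e'\neq e_\nu$, and it is $F_{l,j+1,L_{l,j+1}}$ when $e'=e_\nu$. For $r\geq 2$, Lemma \ref{count}(i) applied to $j+1$ and $r-1$ gives
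$$
m'+ra\leq L_{l',j+1}+(r-1)a\leq rN_{j+1}<L_{l',j+r},
$$
and (\ref{window}) applies again.
\end{proof}

\begin{Proposition}\label{param}
There is a surjective $k$-morphism from a $k$-rational variety onto $Z\cap\Omega$.
\end{Proposition}
\begin{proof}
The equations of $Z_0$ are linear forms $\sum_b\theta_b^m\delta_{l,b}$ with $0\leq m<N_{d-1}\leq M$. By condition (c) and the Vandermonde determinant, they are independent for every $\theta\in B$. So $Z_0$ is a vector bundle over $B$, and it is $k$-rational.

Let $e_\nu=(l,j,m)$. By Lemma \ref{line} the formula
$$
\rho_\nu(\theta,x)=\left(\theta,\ x-\frac{F_{e_\nu}(\theta,x)}{F_{l,j+1,L_{l,j+1}}(\theta,x)}\,v_{a(e_\nu)}(\theta)\right)
$$
defines a $k$-morphism $\rho_\nu:Z_{\nu-1}\cap\Omega\rightarrow Z_\nu$. It is the identity on $Z_\nu\cap\Omega$. Hence it maps the open subset $\rho_\nu^{-1}(Z_\nu\cap\Omega)$ of $Z_{\nu-1}\cap\Omega$ onto $Z_\nu\cap\Omega$.

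By induction, $\rho_h\circ\dots\circ\rho_1$ maps an open subset of $Z_0$ onto $Z\cap\Omega$. This open subset is non-empty, because $Z\cap\Omega$ is non-empty by Proposition \ref{dom}.
\end{proof}

We can now state the criterion.

\begin{thm}\label{main}
Let $f_1,\dots,f_c$ be forms of degrees between $2$ and $d$ over a field $k$ of characteristic zero. Suppose that they have a split frame, defined over $k$, of length $M\geq 4(c+1)^d$. Let $Y$ be either of the zero loci $X$ and $X'$. If $Y$ is irreducible, then it is unirational over $k$.
\end{thm}
\begin{proof}
Compose the morphism of Proposition \ref{param} with the projection to the irreducible cone $\widehat{Y}$. By Proposition \ref{dom} the composition is dominant, and so is the natural map $\widehat{Y}\dashrightarrow Y$.
\end{proof}

\section{Sparse equations, diagonal equations and sums of powers}\label{sec4}

A smooth complete intersection of positive dimension is irreducible. To apply Theorem \ref{main} to it we only have to find a long split frame.

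We call a set of variables \emph{separated} if no monomial of $f_1,\dots,f_c$ contains two distinct variables of the set. Vectors supported on pairwise disjoint subsets of a separated set satisfy condition (b) of Definition \ref{frame}.

\begin{Lemma}\label{turan}
Let $X\subset\PP^n$ be a smooth complete intersection defined by forms of degrees between $2$ and $d$, which involve $t$ monomials in total. Then there is a separated set with at least $(n+1)^2/(d^2t)$ elements.
\end{Lemma}
\begin{proof}
Every variable occurs in some monomial, since otherwise the corresponding coordinate point would be a singular point of $X$. So $n+1\leq dt$.

Join two variables by an edge when they occur in a common monomial. The number $g$ of edges satisfies $2g\leq d(d-1)t$. By Tur\'an's theorem \cite{Tur41}, a graph with $n+1$ vertices and $g$ edges has an independent set of size at least $(n+1)^2/(n+1+2g)$. Finally, $n+1+2g\leq d^2t$.
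\end{proof}

\begin{thm}\label{sparsehyp}
Assume that every diagonal form of degree $d\geq 2$ in $u$ variables over $k$ has a non-trivial zero. Let $X\subset\PP^n$, with $n\geq 2$, be a smooth hypersurface of degree $d$ whose equation has at most
$$
\frac{(n+1)^2}{2^{d+2}\,d^2\,u}
$$
monomials. Then $X$ is unirational over $k$.
\end{thm}
\begin{proof}
Set $M=2^{d+2}$. By Lemma \ref{turan} some separated set contains $M$ pairwise disjoint subsets with $u$ elements each. The equation of $X$ restricts to a diagonal form on each of the corresponding coordinate subspaces, so the $b$-th subspace contains a non-trivial zero $w_b$. The $w_b$ are linearly independent and satisfy (a) and (b). We conclude by Lemma \ref{auto} and Theorem \ref{main}.
\end{proof}

\begin{Remark}
If $k$ is algebraically closed we may take $u=2$, which gives Theorem \ref{A}(i). The same value works for a real closed field when $d$ is odd. For a $C_r$ field we may take $u=d^r+1$ by definition. For $\QQ_p$ we may take $u=d^2+1$ by a theorem of H. Davenport and D. J. Lewis \cite{DL63}.
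\end{Remark}

In higher codimension condition (c) is no longer automatic. We will use the following well-known fact, see \cite{FL81}.

\begin{Lemma}\label{gauss}
Let $X\subset\PP^n$ be a smooth complete intersection of forms of degree at least two. A hyperplane contains the embedded tangent space of $X$ at only finitely many points of $X$.
\end{Lemma}
\begin{proof}
Otherwise this would happen along an integral curve $C\subset X_{\overline{k}}$. The equation of the hyperplane would then give a non-zero section of
$$N^{\vee}_{X/\PP^n}(1)|_C\cong\bigoplus_l\mathcal{O}_C(1-d_l).$$
This is impossible, since every summand has negative degree.
\end{proof}

\begin{thm}\label{sparseci}
Let $k$ be algebraically closed. Let $X\subset\PP^n$ be a smooth complete intersection of positive dimension, defined by $c$ forms of degrees between $2$ and $d$. If these forms involve at most
$$
\frac{(n+1)^2}{16\,d^2(c+1)^{2d+1}}
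$$
monomials in total, then $X$ is unirational.
\end{thm}
\begin{proof}
Set $M=4(c+1)^d$. By Lemma \ref{turan} there is a separated set with at least
$$16(c+1)^{2d+1}=(c+1)M^2\geq M(cM+1)$$
elements. Choose in it $M$ pairwise disjoint subsets with $cM+1$ elements each, and let $V_1,\dots,V_M\subset V$ be the corresponding coordinate subspaces.

We choose points $[w_b]\in X\cap\PP(V_b)$ one after the other. Suppose that $w_1,\dots,w_{b-1}$ have been chosen so that the $\delta_{l,b'}$ with $b'<b$ are independent. Let $H\subset V^{\vee}$ be their span, which has dimension $c(b-1)$.

Let $\Sigma\subset X$ be the set of points whose embedded tangent space lies in a hyperplane of $\PP(H)$. It is empty if $b=1$, and by Lemma \ref{gauss} it has dimension at most $c(b-1)-1$. On the other hand,
$$\dim(X\cap\PP(V_b))\geq cM-c\geq c(b-1).$$
So we may pick $[w_b]\in X\cap\PP(V_b)$ outside $\Sigma$.

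Since $X$ is smooth, $\delta_{1,b},\dots,\delta_{c,b}$ form a basis of the space of linear forms vanishing on the embedded tangent space at $[w_b]$. By the choice of $w_b$ this space meets $H$ trivially, and the induction continues.

The resulting vectors satisfy (a), (b) and (c), so Theorem \ref{main} applies.
\end{proof}

For diagonal equations the conormal spaces have disjoint supports, and the bound improves.

\begin{thm}\label{diag}
Let $k$ be algebraically closed, and let
$$
X=\Big\{\sum_{i=0}^na_{l,i}x_i^{d_l}=0\ \text{ for } l=1,\dots,c\Big\}\subset\PP^n,\qquad 2\leq d_l\leq d,
$$
be a smooth complete intersection. If $n+1\geq 4(c+1)^{d+1}$, then $X$ is unirational.
\end{thm}
\begin{proof}
The set of all the variables is separated. Choose $M=4(c+1)^d$ pairwise disjoint subsets with $c+1$ elements each. The $c$ equations have a common non-trivial zero $w_b$ supported on the $b$-th subset.

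The forms $\delta_{1,b},\dots,\delta_{c,b}$ are independent because $X$ is smooth at $[w_b]$. They involve only the variables of the $b$-th subset, because the equations are diagonal of degree at least two. Hence (c) holds and Theorem \ref{main} applies.
\end{proof}

The next result does not require the equation to be sparse in any system of coordinates.

\begin{Proposition}\label{waring}
Let $k$ be algebraically closed, and let $X=\{\ell_1^d+\dots+\ell_R^d=0\}\subset\PP^n$ be a smooth hypersurface, where $d\geq 2$ and the $\ell_i$ are linear forms. If $R\leq(1+2^{-d-2})(n+1)-2$, then $X$ is unirational.
\end{Proposition}
\begin{proof}
Let $f=\sum_i\ell_i^d$. Since $X$ is smooth, the map $(\ell_1,\dots,\ell_R):V\rightarrow k^R$ is injective. Set $q=R-(n+1)$ and $M=2^{d+2}$. The hypothesis gives $M(q+2)\leq n+1\leq R$. So there are pairwise disjoint subsets $S_1,\dots,S_M\subset\{1,\dots,R\}$ with $q+2$ elements each.

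The subspace of $V$ on which $\ell_i=0$ for all $i\notin S_b$ has dimension at least two. It therefore contains a non-trivial zero $w_b$ of $f$. The images of the $w_b$ in $k^R$ are non-zero and have disjoint supports. Hence the $w_b$ are independent, and for $b\neq b'$
$$
\partial_b\partial_{b'}f=d(d-1)\sum_i\ell_i(w_b)\,\ell_i(w_{b'})\,\ell_i^{d-2}=0.
$$
We conclude by Lemma \ref{auto} and Theorem \ref{main}.
\end{proof}

This completes the proof of Theorem \ref{A}. We end with the Prouhet--Tarry--Escott variety. Its equations are the successive derivatives of a single form, which is the classical translation invariance of the system. This lets us apply Theorem \ref{main} with $c=1$.

\begin{proof}[Proof of Theorem \ref{B}]
Take $k=\QQ$, $M=s$ and $f=\sum_{b=1}^s(x_b^d-y_b^d)$. Let $w_b$ be the vector with $x_b=y_b=1$ and all other coordinates zero. Conditions (a) and (b) are clear, and (c) holds since $\delta_{1,b}=d!\,(x_b-y_b)$. For $0\leq j<d$ we have
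$$
D_0^jf=\frac{d!}{(d-j)!}\sum_{b=1}^s\big(x_b^{d-j}-y_b^{d-j}\big),
$$
so that $X'=P_{d,s}$.

It remains to check irreducibility. Up to non-zero constant factors in its rows and columns, the Jacobian matrix of the $d$ equations is a Vandermonde matrix. Its rank is less than $d$ only where the $2s$ coordinates take at most $d-1$ distinct values. This locus has dimension $d-1$ in $\Aff^{2s}$, whereas every component of the affine cone over $P_{d,s}$ has dimension at least $2s-d\geq d+1$.

Hence $P_{d,s}$ is a complete intersection of positive dimension which is smooth in codimension one. It is therefore connected and normal over $\overline{\QQ}$, and so irreducible. Theorem \ref{main} now shows that it is unirational over $\QQ$.
\end{proof}

\end{document}
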